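\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\title{Exact Realization Theorems for Restricted Integer Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
Let $p_A(n)$ count the partitions of $n$ with parts in a set $A$, and let $p(n)$ count all partitions of $n$. Theorems of Erd\H{o}s, of Nathanson, and of Cohen and Shapira relate the growth of $\log p_A(n)$ to the density of $A$. We ask which functions can be the asymptotics of $p_A(n)$ itself, and give a complete answer for functions built from algebraic operations, exponentials and logarithms. Apart from the classical formulas for finite and cofinite sets, such a function $f$ satisfies $f(n)\sim p_A(n)$ for some $A$ if and only if
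$$
\frac{\log f(n)}{\log^2 n}\to\infty\qquad\mbox{and}\qquad\frac{\log (p(n)/f(n))}{\log^2 n}\to\infty\;.
$$
We further show that every main term of Hardy--Ramanujan type, with exponential rate smaller than that of $p(n)$, is attained by some set with a power-saving error. Such formulas therefore do not characterize modularity. On the other hand, we prove that a set with such a formula is either modular, or has a Dirichlet series with infinitely many poles at translates of the zeros of the Riemann zeta function.
\end{abstract}

\section{Introduction}\label{secintro}

Given a set $A$ of positive integers, write $p_A(n)$ for the number of ways of expressing $n$ as an unordered sum of members of $A$, with repetitions allowed. When $A=\N$ we write $p(n)$. Hardy and Ramanujan \cite{HR} showed that
\begin{equation}\label{eqHR}
p(n)\sim\frac{1}{4\sqrt3\,n}\,e^{\pi\sqrt{2n/3}}\;.
\end{equation}
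Many theorems extend \eqref{eqHR} by deriving a formula for $p_A(n)$ from information about $A$. Among them are those of Ingham \cite{Ingham}, Roth and Szekeres \cite{RS} and Meinardus \cite{Mei}; see \cite{DT,VVW} for more recent versions.

The opposite direction was opened by Erd\H{o}s \cite{Erdos}. He proved that a set with $\gcd(A)=1$ has density $\alpha>0$ exactly when $\log p_A(n)\sim\log p(\lfloor\alpha n\rfloor)$. Kohlbecker \cite{Koh} and Parameswaran \cite{Par} treated other rates of growth. Nathanson \cite{Nat} asked whether Erd\H{o}s's equivalence survives for lower and upper densities. Cohen and Shapira \cite{CS} showed that it does not, and determined the extent of the failure for small densities. All these inverse results concern the leading term of $\log p_A(n)$. They leave open the basic question of which functions can be the asymptotics of $p_A(n)$ itself.

Two cases are classical (see \cite{Alm}). If $A$ has $k$ elements and $\gcd(A)=1$, or if $A$ is cofinite, then respectively
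\begin{equation}\label{eqfinite}
p_A(n)\sim\frac{n^{k-1}}{(k-1)!\prod_{a\in A}a}\qquad\mbox{or}\qquad p_A(n)\sim p(n)\prod_{b\in\N\setminus A}\frac{\pi b}{\sqrt{6n}}\;.
\end{equation}
If $A$ is infinite then $p_A(n)$ is not polynomially bounded (see \cite{CW}). If $A$ consists of the powers of $2$, then $\log p_A(n)$ has order $\log^2n$, and de Bruijn \cite{dB} found that the formula for $p_A(n)$ contains an oscillating factor; see also \cite{ER}.

Our first and main result answers the question for every {\em logarithmico-exponential} function in the sense of Hardy, that is, for every real function obtained from $n$ and real constants by finitely many algebraic operations, exponentials and logarithms.\footnote{The proof covers the larger class $\cH$ described in Section \ref{secone}, which also contains the inverses of such functions.}

\begin{theorem}\label{theoclass}
Let $f$ be an eventually positive logarithmico-exponential function. There is an infinite set $A\subseteq\N$ with infinite complement satisfying $p_A(n)\sim f(n)$ if and only if
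\begin{equation}\label{eqconditions}
\lim_{n\to\infty}\frac{\log f(n)}{\log^2n}=\infty\qquad\mbox{and}\qquad\lim_{n\to\infty}\frac{\log(p(n)/f(n))}{\log^2n}=\infty\;.
\end{equation}
\end{theorem}

Together with \eqref{eqfinite} this is a complete list. At each end of the scale there is a discrete family followed by a gap, and between the two gaps every function occurs, with any constant factor and any lower order terms. For example, $n^{\log n\log\log n}$, $\exp(n^{1/\pi})$ and $p(n)\exp(-\log^3n)$ are asymptotic to restricted partition functions, while $n^{\log n}$, $p(n)n^{-\log n}$ and $p(n)/2$ are not. In particular, the oscillation found by de Bruijn cannot be avoided by choosing another set with the same order of growth.

Our second result deals with the error term. Hardy and Ramanujan proved much more than \eqref{eqHR}. Call a function of the form
\begin{equation}\label{eqM}
M(n)=C\,(n+\kappa)^{\nu/2}I_\nu\big(c\sqrt{n+\kappa}\big)\;,\qquad C,c>0,\quad\nu,\kappa\in\mathbb{R}\;,
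\end{equation}
a {\em Hardy--Ramanujan term}, where $I_\nu$ is the modified Bessel function. Then $p(n)=M(n)+O(M(n)^{1/2})$ for such a term with $c=\pi\sqrt{2/3}$, $\nu=-3/2$ and $\kappa=-1/24$. This power saving comes from a modular transformation law. Say that $A$ is {\em modular} if it consists of the positive integers in a union of residue classes modulo some $m$, this union being symmetric under $x\mapsto-x$. Modular sets with $\gcd(A)=1$ have similar formulas for the same reason; see Lehner \cite{Leh} for the two Rogers--Ramanujan sets. One might expect such accuracy to force arithmetic structure on $A$. We show that it does not even restrict the parameters.

For real numbers $w=(w_n)_{n\ge1}$, let $p_w(n)$ be the coefficient of $q^n$ in $F_w(q)=\prod_{n\ge1}(1-q^n)^{-w_n}$.

\begin{theorem}\label{theopower}
For every Hardy--Ramanujan term $M$ with $c<\pi\sqrt{2/3}$ there are a set $A\subseteq\N$ and $\delta>0$ such that
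\begin{equation}\label{eqpower}
p_A(n)=M(n)+O\big(M(n)^{1-\delta}\big)\;.
\end{equation}
Furthermore, for every sequence $w$ with $0<\inf w_n\le\sup w_n<1$ there are a set $A\subseteq\N$ and $\delta>0$ such that
\begin{equation}\label{eqweights}
p_A(n)=p_w(n)\big(1+O(e^{-\delta\sqrt n})\big)\;.
\end{equation}
\end{theorem}

For instance, some set satisfies $p_A(n)=e^{\sqrt n}+O(e^{(1-\delta)\sqrt n})$. Also, for every rational $0<\alpha<1$ some set satisfies $p_A(n)=p(\alpha n)+O(p(\alpha n)^{1-\delta})$ whenever $\alpha n$ is an integer. The two numbers compared in Erd\H{o}s's theorem can thus be made to agree up to a power-saving error. We make no attempt to optimize $\delta$, which depends on the data.

Our third result is the converse to the Hardy--Ramanujan theorem that remains true in spite of Theorem \ref{theopower}. Let $\zeta_A(s)=\sum_{a\in A}a^{-s}$.

\begin{theorem}\label{theoconverse}
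Suppose $A\subseteq\N$ satisfies \eqref{eqpower} for some Hardy--Ramanujan term $M$ and some $\delta>0$. Then $\zeta_A$ continues meromorphically to $\mathbb{C}$, and each of its poles other than $1$ has the form $\varrho-1$, where $\varrho$ is a nontrivial zero of the Riemann zeta function. Furthermore, $\zeta_A$ has finitely many poles if and only if $A$ is modular.
\end{theorem}

If $\alpha=3c^2/(2\pi^2)$ is irrational, then a set satisfying \eqref{eqpower} has irrational density by Erd\H{o}s's theorem, and is not modular. So Theorem \ref{theopower} shows that infinitely many poles do occur.

\paragraph{Proof and paper overview:}
Theorems \ref{theoclass}, \ref{theopower} and \ref{theoconverse} are proved in Sections \ref{secone}, \ref{sectwo} and \ref{secthree} respectively.

Ingham \cite{Ingham} observed that the quantity which governs $p_A(n)$ is $\sum_{a\in A,\,a\le x}\log(x/a)$, known up to $o(1)$. For the special functions $Cn^b\exp(cn^\gamma)$, the existence part of Theorem \ref{theoclass} could be derived from his work. For a general $f$ we first find the required value of this sum by inverting a convolution, and then attain it by a greedy choice of integers. The two gaps come from Wiener's Tauberian theorem: a set with boundedly many elements in each dyadic interval cannot imitate a smooth density.

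The proof of Theorem \ref{theopower} builds on the idea of sigma-delta quantization, in which rounding errors are fed into later roundings. G\"unt\"urk \cite{Gun} used it to approximate a power series, with exponentially small error near $q=1$, by one with coefficients $\pm1$. Euler products present a new difficulty. An error made at $n$ reappears in the logarithm of the product at every multiple of $n$, and these copies can add up without bound at integers with many divisors. However, the copies are known long before we reach them. Lemma \ref{lemspread} exploits this to spread them thinly in both directions. Finally, Theorem \ref{theoconverse} is reduced to Szeg\H{o}'s theorem on power series with finitely many distinct coefficients.

Throughout, $A(x)=|A\cap[1,x]|$, and we write $F_A(q)=\prod_{a\in A}(1-q^a)^{-1}$ and $\Phi_A(z)=\log F_A(e^{-z})$. The notation $u\ll v$ means $u=O(v)$. We will use the transformation law of Dedekind's eta function in the form
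\begin{equation}\label{eqeta}
\Phi_\N(z)=\frac{\pi^2}{6z}+\frac12\log\frac{z}{2\pi}-\frac z{24}+\Phi_\N(4\pi^2/z)\qquad(\Re z>0)\;.
\end{equation}

\section{Proof of Theorem \ref{theoclass}}\label{secone}

We first translate the theorem into a statement about generating functions. We then prove the two directions of that statement in Lemmas \ref{lemgap} and \ref{lemround}.

Let $\cH$ be the field of germs at $+\infty$ of functions definable in the o-minimal structure $\mathbb{R}_{\mathrm{an},\exp}$ \cite{DMM}. Apart from Theorem \ref{theowilkie} below, we need only the following standard facts. The field $\cH$ contains the logarithmico-exponential functions. It is closed under differentiation, and under $\exp$, $\log$, composition and compositional inversion whenever these make sense. Each of its members has a limit in $[-\infty,\infty]$, so l'H\^opital's rule may be used in both directions. We write $Du(x)=xu'(x)$.

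Fix an eventually positive $f\in\cH$, let $g=\log f$, and assume for now that
\begin{equation}\label{eqstanding}
g(x)/\log x\to\infty\qquad\mbox{and}\qquad g(x)\ll\sqrt x\;.
\end{equation}
By l'H\^opital's rule, $xg'\to\infty$ and $g'\ll x^{-1/2}$. Hence $\log g'/\log x\to-\tau$ for some $\tau\in[1/2,1]$, and the same rule gives $xg''/g'\to-\tau$ and $xg'''/g''\to-\tau-1$. For small $t>0$ let $n_t$ be the large real solution of $g'(n_t)=t$, and let $\sigma=\sigma_t=|g''(n_t)|^{-1/2}$. As $t\to0$ we have
\begin{equation}\label{eqsizes}
tn_t\to\infty\;,\qquad n_t\ll t^{-2}\;,\qquad\sigma^2\asymp n_t/t\;,
\end{equation}
and in particular $t\sigma\to\infty$ and $\sigma=o(n_t)$. Define $h\in\cH$ by
\[
h(1/t)=g(n_t)-tn_t+\log(\sqrt{2\pi}\,\sigma)\;.
\]
Differentiating, we get
\begin{equation}\label{eqDh}
(Dh)(1/t)=tn_t+\frac{g'(n_t)g'''(n_t)}{2g''(n_t)^2}=tn_t+O(1)\;.
\end{equation}

\begin{lemma}\label{lemabel}
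Suppose $b_n\ge0$ and $b_n\sim f(n)$. Then for every fixed real $u$, as $t\to0$,
\[
\sum_{n\ge0}b_ne^{-nt}e^{u(n-n_t)/\sigma}\sim e^{h(1/t)+u^2/2}\;.
\]
\end{lemma}

\begin{proof}
Choose $n_0$ so that $g$ is concave on $[n_0,\infty)$ and $b_n\le2f(n)$ for $n\ge n_0$. Write $n=n_t+v\sigma$ and $\Delta(v)=g(n)-tn-g(n_t)+tn_t$. Since $\sigma=o(n_t)$, Taylor's formula gives $\Delta(v)=-v^2/2+o(1)$ uniformly for bounded $v$. Let $K=3|u|+3$. By concavity, for small $t$ we have $\Delta(v)\le-K|v|/3$ whenever $|v|\ge K$ and $n\ge n_0$. The terms with $n<n_0$ are at most a constant times the resulting bound for $n=n_0$. By dominated convergence, the sum divided by $\sigma e^{g(n_t)-tn_t}$ tends to $\int e^{uv-v^2/2}\,dv=\sqrt{2\pi}\,e^{u^2/2}$.
\end{proof}

Fix one such sequence $(b_n)$ and put $G(t)=\sum b_ne^{-nt}$, so that $\log G(t)=h(1/t)+o(1)$. The next lemma is a variant of Ingham's Tauberian theorem \cite{Ingham}, and we include a short probabilistic proof. Let $X_t$ be the random variable with
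\begin{equation}\label{eqX}
\Pr(X_t=m)=p_A(m)e^{-mt}/F_A(e^{-t})\;.
\end{equation}

\begin{lemma}\label{lemtauber}
Suppose that $1\in A$, that $\Phi_A(t)=h(1/t)+o(1)$, and that $A(1/(Kt))\gg_Ktn_t$ as $t\to0$ for every fixed $K\ge1$. Then $p_A(n)\sim f(n)$.
\end{lemma}

\begin{proof}
Take $t=g'(n)$, so that $n_t=n$, and put $X=X_t$ and $\varphi(\theta)=\E e^{i\theta(X-n)}$. Since $t-u/\sigma\sim t$, Lemma \ref{lemabel} gives
\[
\E e^{u(X-n)/\sigma}\sim e^{-un/\sigma}G(t-u/\sigma)/G(t)\to e^{u^2/2}
\]
for all real $u$. Hence $(X-n)/\sigma$ is asymptotically normal, and $\varphi(v/\sigma)\to e^{-v^2/2}$. Next,
\[
|\varphi(\theta)|^{-2}=\prod_{a\in A}\left(1+\frac{\sin^2(a\theta/2)}{\sinh^2(at/2)}\right)\;.
\]
If $|\theta|\le Kt$, then each factor with $a\le1/(Kt)$ is at least $1+\theta^2/(2t^2)$. By \eqref{eqsizes} we get $|\varphi(\theta)|\le\exp(-c_K\sigma^2\theta^2)$ in this range, with $c_K>0$.

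Let $\psi$ be a continuous integrable function whose Fourier transform has compact support. By Fourier inversion and dominated convergence,
\[
t\sigma\,\E\psi(t(X-n))=\frac1{2\pi}\int\widehat\psi\Big(\frac{v}{t\sigma}\Big)\varphi\Big(\frac v\sigma\Big)\,dv\longrightarrow\frac1{\sqrt{2\pi}}\int\psi\;.
\]
The indicator of a bounded interval lies between two such functions whose integrals are arbitrarily close. So for fixed $\varepsilon>0$, each of the events $X\in[n,n+\varepsilon/t]$ and $X\in[n-\varepsilon/t,n]$ has probability asymptotic to $\varepsilon/(\sqrt{2\pi}\,t\sigma)$. Since $1\in A$, the function $p_A$ is nondecreasing. Hence the first probability is at least $(\varepsilon/t)e^{-\varepsilon}\Pr(X=n)$, and the second is at most $(\varepsilon/t+1)e^{\varepsilon}\Pr(X=n)$. Letting $\varepsilon\to0$ gives $\Pr(X=n)\sim1/(\sqrt{2\pi}\,\sigma)$. By the definition of $h$, this says that $p_A(n)\sim f(n)$.
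\end{proof}

Define $\bar h\in\cH$ by $\bar h(y)=\pi^2y/6-\frac12\log(2\pi y)-h(y)$. By \eqref{eqeta}, every set $A$ satisfies
\begin{equation}\label{eqcomplement}
\Phi_A(1/y)+\Phi_{\N\setminus A}(1/y)=h(y)+\bar h(y)+o(1)\;.
\end{equation}

\begin{claim}\label{claimconditions}
The first condition in \eqref{eqconditions} is equivalent to $h(y)/\log^2y\to\infty$, and the second is equivalent to $\bar h(y)/\log^2y\to\infty$.
\end{claim}

\begin{proof}
By \eqref{eqHR}, each ratio in \eqref{eqconditions} either tends to $\infty$ or is bounded above. Write $G=G(1/y)$ and $P=\sum p(n)e^{-n/y}$, so that $h(y)=\log G+o(1)$ and $\bar h(y)=\log(P/G)+o(1)$. In both sums, the terms with $n>y^3$ contribute $O(1)$ and those with $n<y$ contribute $e^{O(\sqrt y)}$. Recall also that $\log P\asymp y$.

We always have $G\gg f(\lfloor y\rfloor)$, while $f(n)\le e^{K\log^2n}$ implies $G\le e^{O(\log^2y)}$. This proves the first equivalence. Now let $K>0$. If $f(n)\le p(n)e^{-K\log^2n}$ for large $n$, then $G\ll Pe^{-K\log^2y}$. If the reverse inequality holds for large $n$, then $G\gg Pe^{-9K\log^2y}$. This proves the second.
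\end{proof}

We now turn to the question of which members of $\cH$ have the form $\Phi_S(1/y)+o(1)$ for a set $S$. In the next three lemmas $h$ denotes an arbitrary member of $\cH$. Put
\[
k(v)=-v\frac{d}{dv}\frac{v}{e^v-1}>0\;,\qquad(u*k)(y)=\int_0^\infty u(yv)k(v)\frac{dv}v\;.
\]
Integration by parts and analytic continuation give
\begin{equation}\label{eqkhat}
\widehat k(s):=\int_0^\infty k(v)v^{s-1}\,dv=s\,\Gamma(s+1)\zeta(s+1)\qquad(\Re s>-1)\;,
\end{equation}
with $\widehat k(0)=1$. For $S\subseteq\N$ let
\[
N_S(x)=\sum_{a\in S,\ a\le x}\log(x/a)=\int_0^xS(u)\frac{du}u\;.
\]
Since $\int_{a/y}^\infty\log(yv/a)k(v)\,dv/v=\int_{a/y}^\infty dv/(e^v-1)=-\log(1-e^{-a/y})$, we have
\begin{equation}\label{eqconv}
\Phi_S(1/y)=(N_S*k)(y)\;.
\end{equation}

The first key lemma accounts for both gaps.

\begin{lemma}\label{lemgap}
If $S$ is infinite and $\Phi_S(1/y)=h(y)+o(1)$ with $h\in\cH$, then $h(y)/\log^2y\to\infty$.
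\end{lemma}

\begin{proof}
Suppose not. By l'H\^opital's rule, $D^2h$ has a finite limit $b\ge0$. Fix $\varepsilon>0$ with $b\varepsilon<1$, and let
\[
T(x)=N_S(e^\varepsilon x)-2N_S(x)+N_S(e^{-\varepsilon}x)=\sum_{a\in S}\max\big(\varepsilon-|\log(x/a)|,\,0\big)\;.
\]
By \eqref{eqconv}, $(T*k)(y)\to b\varepsilon^2$. Each $a\in S\cap[y,2y]$ contributes at least a fixed positive amount to $(T*k)(y)$, so $|S\cap[y,2y]|$ is bounded. Therefore $T$ is a bounded Lipschitz function of $\log x$. As $\zeta$ has no zeros on the line $\Re s=1$, the transform \eqref{eqkhat} has no zeros on the imaginary axis. Wiener's Tauberian theorem, in Pitt's form for bounded uniformly continuous functions (see \cite[Chapter II]{Kor}), now gives $T(x)\to b\varepsilon^2$. But $T(a)\ge\varepsilon>b\varepsilon^2$ for every $a\in S$, a contradiction.
\end{proof}

For the other direction we must invert the convolution \eqref{eqconv}. We will use the following theorem, in which $\cR$ is the field denoted by $\cR_{\mathrm{poly}}$ in the cited papers.

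\begin{theorem}[Wilkie \cite{Wil}, Kaiser--Speissegger \cite{KS}]\label{theowilkie}
There is a subfield $\cR$ of $\cH$, containing $\mathbb{R}(x)$ and closed under differentiation, with the following properties. Every polynomially bounded member of $\cH$ differs from a member of $\cR$ by a germ which is $O(x^{-j})$ for all $j$. Every member of $\cR$ continues holomorphically to $\{|z|>R,\ |\arg z|<\pi\}$ for some $R$.
\end{theorem}

\begin{lemma}\label{lemdeconv}
Suppose $h\in\cH$ satisfies $h(y)/\log^2y\to\infty$ and $h(y)\ll y$. Then $D^2h\to\infty$, and $\rho=\lim\log(D^2h(y))/\log y$ lies in $[0,1]$. Furthermore, there is a continuous function $N$ on $[0,\infty)$, of class $C^2$ on $(1,\infty)$, such that
\[
N*k=h+o(1)\qquad\mbox{and}\qquad D^2N\sim D^2h/\widehat k(\rho)\;.
\]
\end{lemma}

\begin{proof}
L'H\^opital's rule gives $D^2h\to\infty$ and $D^2h\ll y$, which proves the first assertion. Choose $H\in\cR$ with $H=D^2h+O(1/y)$. Then $U=DH/H\in\cR$ tends to $\rho$ along the real axis. Since $\cR$ is a field, the continuation of a nonzero member has no zeros of large modulus. So $U$ is either constant or omits $0$ and $1$ for large $|z|$. By Montel's theorem the functions $U(Xz)$, for large $X$, form a normal family on $\{1/2<|z|<2,\ |\arg z|<\pi\}$. Hence $U(z)\to\rho$ uniformly in $|\arg z|\le3\pi/4$. Integrating $U(z)/z$, we find $R$ such that for $x,|z|\ge R$ with $z$ in this sector, and for fixed $u\ne0$ in this sector,
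\begin{equation}\label{eqregular}
\frac{|H(z)|}{H(x)}\ll\max\Big(\frac{|z|}x,\frac x{|z|}\Big)^2\qquad\mbox{and}\qquad\lim_{x\to\infty}\frac{H(x/u)}{H(x)}=u^{-\rho}\;.
\end{equation}

We first invert a Laplace transform. For $0<r\le1/R$ let $\gamma_r$ be the path which goes radially from $R^{-1}e^{-3\pi i/4}$ to $re^{-3\pi i/4}$, counterclockwise along $|z|=r$ to $re^{3\pi i/4}$, and then radially to $R^{-1}e^{3\pi i/4}$. The real function
\[
V(x)=\frac1{2\pi i}\int_{\gamma_r}H(1/z)e^{xz}\frac{dz}z
\]
does not depend on $r$. Take $r=1/x$ and substitute $u=xz$. Then \eqref{eqregular}, dominated convergence and Hankel's formula give $V\sim H/\Gamma(1+\rho)$. Next take $r=t/2$ with $t$ small, integrate in $x$, and move the path to $\gamma_{1/R}$ across the pole $z=t$. This gives
\begin{equation}\label{eqlaplace}
t\int_0^\infty V(x)e^{-xt}\,dx=\frac t{2\pi i}\int_{\gamma_{t/2}}\frac{H(1/z)}{z(t-z)}\,dz=H(1/t)+O(t)\;.
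\end{equation}
Change $V$ continuously on $[0,2]$ so that it vanishes on $[0,1]$. The left side of \eqref{eqlaplace} changes by $O(t)$.

It remains to divide by the factor $s\zeta(s+1)$ in \eqref{eqkhat}. Let $m(u)=\sum_{j\le u}\mu(j)/j$. The prime number theorem with its classical error term gives $m(u)\ll1/\log^2(2u)$. Therefore
\[
\int_1^\infty m(u)u^{-s-1}\,du=\frac1{s\zeta(s+1)}\qquad(\Re s\ge0)\;,
\]
with absolute convergence. Define $\omega(x)=\int_1^\infty m(u)V(x/u)\,du/u$. As $H$ eventually increases to infinity, $V(x/u)\ll H(x)$ uniformly in $u\ge1$ for large $x$. Dominated convergence thus gives $\omega\sim H/\widehat k(\rho)$. By \eqref{eqkhat}, the two functions $(\omega*k)(y)$ and $\int_0^\infty V(yv)e^{-v}\,dv$ have the same integral against $y^{-s-1}\,dy$ for $\Re s>1$, so they are equal. By \eqref{eqlaplace} we get $\omega*k=D^2h+O(1/y)$.

Let $N_0$ be the solution of $D^2N_0=\omega$ which vanishes on $[0,1]$. Then $D^2(h-N_0*k)=O(1/y)$, and so $h-N_0*k=b\log y+b'+o(1)$ for some constants $b,b'$. Hence $N(x)=N_0(x)+b\max(\log x,0)+b''$ has the required properties for a suitable constant $b''$.
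\end{proof}

The second key lemma replaces $N$ by a set of integers.

\begin{lemma}\label{lemround}
Suppose $h\in\cH$ satisfies $h(y)/\log^2y\to\infty$ and $\lim h(y)/y\le\pi^2/12$. Then there is an infinite set $S$ of density at most $1/2$ such that $\Phi_S(1/y)=h(y)+o(1)$ and $S(y)\asymp Dh(y)$. Furthermore, we may prescribe whether or not $1\in S$.
\end{lemma}

\begin{proof}
Take $N$ from Lemma \ref{lemdeconv}, and put $W=DN$ and $w=W'$. Then $W\sim Dh/\widehat k(\rho)$, $xw(x)\to\infty$, and $w(x')\sim w(x)$ whenever $x'\sim x$. Let $\ell=\lim h(y)/y$. If $\ell>0$ then $\rho=1$ and $\widehat k(\rho)=\pi^2/6$. So in all cases $w(x)\to6\ell/\pi^2\le1/2$. By \eqref{eqconv}, it suffices to find $S$ with $S(x)=W(x)+O(1)$ and $N_S(x)=N(x)+o(1)$.

Fix a large integer $x_0$ and define $L_j=\lceil100/w(x_j)\rceil$ and $x_{j+1}=x_j+L_j$. Then $L_j\ge199$ and $L_j/x_j\to0$. Also $r_j=\lfloor W(x_{j+1})\rfloor-\lfloor W(x_j)\rfloor$ lies between $99$ and $101$. Put any $\lfloor W(x_0)\rfloor$ integers from $[1,x_0]$ into $S$, respecting the prescription for $1$. We will add $r_j$ integers from each interval $(x_j,x_{j+1}]$. This guarantees that $|S(x)-W(x)|\le103$ for $x\ge x_0$. Writing $e_j=N_S(x_j)-N(x_j)$, we have
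\[
e_{j+1}-e_j=\int_{x_j}^{x_{j+1}}\big(S(x)-W(x)\big)\frac{dx}x\;.
\]

The average of $W(x)-S(x_j)$ over $[x_j,x_{j+1}]$ lies between $49$ and $52$. If we choose the $r_j$ smallest integers of $(x_j,x_{j+1}]$, then the average of $S(x)-S(x_j)$ is $r_j-r_j(r_j+1)/(2L_j)>73$. If we choose the $r_j$ largest, then it is $r_j(r_j-1)/(2L_j)<26$. As $x_0$ is large, we get $e_{j+1}-e_j\ge L_j/x_j$ for the first choice, and $e_{j+1}-e_j\le-L_j/x_j$ for the second. We can pass from one to the other by repeatedly moving a single element one step, and each move changes $e_{j+1}$ by at most $1/x_j$. Hence some choice satisfies
\[
|e_{j+1}|\le\max\big(|e_j|-L_j/x_j,\ 1/x_j\big)\;,
\]
and we make such a choice. Since $\sum L_j/x_j\ge\sum\log(x_{j+1}/x_j)=\infty$, the maximum equals $1/x_j$ for infinitely many $j$. For such $j$ we have $|e_i|\le1/x_j$ for all $i>j$. Thus $e_j\to0$. Between $x_j$ and $x_{j+1}$ the function $N_S-N$ varies by $O(L_j/x_j)$, so it tends to $0$ as well.
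\end{proof}

\begin{proof}[Proof of Theorem \ref{theoclass}]
Suppose first that $p_A(n)\sim f(n)$, where $A$ and its complement are infinite. Then $F_A(e^{-t})\gg_jt^{-j}$ for every $j$, so $f$ is not polynomially bounded. Since also $f(n)\ll p(n)$, we have \eqref{eqstanding}. Lemma \ref{lemabel} gives $\Phi_A(1/y)=h(y)+o(1)$, and \eqref{eqcomplement} then gives $\Phi_{\N\setminus A}(1/y)=\bar h(y)+o(1)$. Applying Lemma \ref{lemgap} to both sets and using Claim \ref{claimconditions}, we obtain \eqref{eqconditions}.

Suppose now that \eqref{eqconditions} holds. Then \eqref{eqstanding} holds, and both $h(y)/\log^2y$ and $\bar h(y)/\log^2y$ tend to infinity. The limits of $h(y)/y$ and $\bar h(y)/y$ add up to $\pi^2/6$, so one of the following cases applies.

\medskip\noindent{\bf Case 1:} $\lim h(y)/y\le\pi^2/12$. Let $A$ be the set given by Lemma \ref{lemround} for $h$, with $1\in A$. Since $D^2h/Dh$ is bounded, \eqref{eqDh} gives $A(1/(Kt))\asymp_K(Dh)(1/t)\sim tn_t$.

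\medskip\noindent{\bf Case 2:} $\lim\bar h(y)/y\le\pi^2/12$. Let $S$ be the set given by Lemma \ref{lemround} for $\bar h$, with $1\notin S$, and let $A=\N\setminus S$. By \eqref{eqcomplement} we have $\Phi_A(1/y)=h(y)+o(1)$. As $A$ has density at least $1/2$, \eqref{eqsizes} gives $A(1/(Kt))\gg_K1/t\gg tn_t$.

\medskip
In both cases $A$ and its complement are infinite, and Lemma \ref{lemtauber} gives $p_A(n)\sim f(n)$.
\end{proof}

\section{Proof of Theorem \ref{theopower}}\label{sectwo}

The main step is Lemma \ref{lemeuler}, which rounds the exponents of an Euler product to zeros and ones. We start by building the power series used to carry the rounding errors.

Throughout this section $q=e^{-z}$. We write $U\equiv V$ if, for some $\varepsilon>0$, we have $U-V=O(e^{-\varepsilon/|z|})$ as $z\to0$ in the sector $|\arg z|\le\pi/4$. If $U\equiv0$ and $V$ is a power series with polynomially bounded coefficients, then $UV\equiv0$. Let
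\[
\phi(u)=\Big(\frac u{1+u}\Big)^5e^{-1/u}\;,\qquad\phi(0)=0\;.
\]
This function is of class $C^2$ on the closed half-plane $\Re u\ge0$, and it is holomorphic at infinity with value $1$. For every $T>0$ we have $\phi(T(1-q))\equiv0$. Hence the real power series
\[
E_T(q)=1-\frac{\phi(T(1-q))}{\phi(T)}
\]
satisfies $E_T(0)=0$ and $E_T\equiv1$. Its coefficients are absolutely summable, as it is $C^2$ on the unit circle.

\begin{claim}\label{claimE}
Uniformly in $T\ge2$ and $j\ge1$,
\[
[q^j]\,E_T(q)\ll T^{-1/4}j^{-1/2}\qquad\mbox{and}\qquad[q^j]\,(1-q)E_T(q)\ll T^{-1/4}j^{-3/2}\;.
\]
\end{claim}

\begin{proof}
Let $q=e^{i\theta}$ with $|\theta|\le\pi$, and put $u=T(1-q)$, so that $|u|\asymp T|\theta|$. Up to an additive constant of size $O(1/T)$, the function $E_T$ equals $(1-\phi(u))/\phi(T)$. We have $1-\phi(u)\ll(1+|u|)^{-1}$ and $\phi'(u)\ll(1+|u|)^{-2}$. So, as a function of $\theta$, $E_T$ has $L^1$ norm $O(T^{-1/2})$ and its derivative has $L^1$ norm $O(1)$. Its $j$th coefficient is therefore $O(\min(T^{-1/2},j^{-1}))$, which gives the first bound.

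The function $\psi(u)=u(1-\phi(u))$ is holomorphic at infinity. It is thus bounded on $\Re u\ge0$, with $\psi'(u)\ll(1+|u|)^{-2}$ and $\psi''(u)\ll(1+|u|)^{-3}$. Hence $(1-q)(1-\phi(u))=\psi(u)/T$ is $O(1/T)$, and its second derivative in $\theta$ has $L^1$ norm $O(1)$. The $j$th coefficient of $(1-q)E_T$ is therefore $O(\min(T^{-1},j^{-2}))$, which gives the second bound.
\end{proof}

Claim \ref{claimE} lets us replace $(1-q)q^n$ by an equivalent series with small coefficients. We will need these coefficients to decay with $n$. Letting $T$ grow with $n$ would lose the uniformity in the relation $\equiv$, so we use powers of $q$ below $q^n$ instead.

\begin{lemma}\label{lemspread}
For every $\varepsilon>0$ there are real power series $G_n(q)=\sum_{j\ge3n/4}G_{n,j}q^j$, for $n\ge1$, such that
\begin{equation}\label{eqG}
|G_{n,j}|\le\varepsilon\,n^{-1/10}(1+|j-n|)^{-3/2}\;,
\end{equation}
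and such that $\sum_nu_nG_n(q)\equiv(1-q)\sum_nu_nq^n$ for every sequence $u_n=O(n)$.
\end{lemma}

\begin{proof}
Fix a smooth even function $\chi$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Given $n$, let $L=n^{1/4}$. For $q=e^{i\theta}$ with $|\theta|\le\pi$ put
\[
\Omega(\theta)=\big(1-\chi(L\theta)\big)\frac{1-q}{\phi(1-q)}=\big(1-\chi(L\theta)\big)\frac{(2-q)^5}{(1-q)^4}\,e^{1/(1-q)}\;.
\]
This is a smooth periodic function, and its Fourier coefficients are real. On its support we have $|1-q|\gg1/L$ and $|e^{1/(1-q)}|=e^{1/2}$. Therefore $\Omega^{(r)}\ll_rL^{4+2r}$. In particular $\Omega\ll n$ and $\Omega^{(10)}\ll n^6$. Let the Laurent polynomial $P(q)$ be the part of the Fourier series of $\Omega$ with frequencies in $[-n/4,n/4]$. Then $\Omega-P$ and its first two derivatives are $O(n^6\sum_{j>n/4}j^{-8})=O(1/n)$. Define
\[
G_n(q)=q^n\big(1-q-\phi(1-q)P(q)\big)\;.
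\]
This is a real power series with no terms of degree below $3n/4$. On the unit circle,
\[
q^{-n}G_n(q)=(1-q)\chi(L\theta)+\phi(1-q)(\Omega-P)\;.
\]
The right side has $L^1$ norm $O(L^{-2})$, and its second derivative has $L^1$ norm $O(1)$. Hence
\[
G_{n,j}\ll\min\big(n^{-1/2},(1+|j-n|)^{-2}\big)\le n^{-1/8}(1+|j-n|)^{-3/2}\;,
\]
which gives \eqref{eqG} for all $n$ larger than some $n_0=n_0(\varepsilon)$. Inside the disc we have
\[
G_n(q)-(1-q)q^n\ll n^2|q|^{3n/4}\,|\phi(1-q)|\;.
\]
So $\sum_{n>n_0}u_n(G_n-(1-q)q^n)\ll(1-|q|)^{-4}|\phi(1-q)|$, and this sum is $\equiv0$.

For the finitely many $n\le n_0$, take instead $G_n=q^n(1-q)E_T(q)$. Then $G_n\equiv(1-q)q^n$, and \eqref{eqG} holds by Claim \ref{claimE} provided $T$ is large enough in terms of $\varepsilon$ and $n_0$.
\end{proof}

\begin{lemma}\label{lemeuler}
Let $\eta>0$ and suppose $w_n\in[\eta,1-\eta]$ for all $n$. Let $R(q)=\sum_{j\ge0}r_jq^j$ be a real power series with $r_j=O(1/j)$. Then there are an integer $K$ and a set $A$, containing every positive integer congruent to $0$ or $1$ modulo $K$, such that
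\[
\log F_A\equiv\log F_w+R\;.
\]
\end{lemma}

\begin{proof}
We first fix the parameters. Let $K=\lceil4/\eta\rceil+2$. By Claim \ref{claimE} we can choose $T$ so that the absolute values of the coefficients of $(1-q)E_T$ sum to at most $\eta/12$. Let $B$ be three times the sum of the absolute values of the coefficients of $1-E_T$. Let $\varepsilon>0$ be small in terms of $\eta$ and $B$, and take $G_n$ from Lemma \ref{lemspread}.

We may assume that $r_0=0$ and $|r_j|\le\varepsilon j^{-1/2}$ for $j\ge1$. Indeed, $|r_j|\le\frac12\varepsilon j^{-1/2}$ for all $j$ larger than some $J$. Now multiply the polynomial $\sum_{j\le J}r_jq^j$ by $E_{T'}$ with $T'$ large, and use the first bound of Claim \ref{claimE}.

On power series without constant term consider the mutually inverse operators
\[
\cL U(q)=\sum_{m\ge1}\frac{U(q^m)}m\;,\qquad\cL^{-1}U(q)=\sum_{m\ge1}\frac{\mu(m)U(q^m)}m\;.
\]
We identify a sequence with its generating series, so that $\log F_w=\cL w$. We will construct $a_n\in\{0,1\}$ and $\xi_n\in[-1,3]$, with $\xi_0=0$, such that
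\begin{equation}\label{eqscheme}
a=w+\cL^{-1}d+(1-q)v\;,
\end{equation}
where
\[
v=(1-E_T)\xi\;,\qquad u_i=\sum_{2\le m\le i}\frac{v_{\lfloor i/m\rfloor}}m\;,\qquad d=R-\sum_{i\ge1}u_iG_i\;.
\]

Let us see why this suffices. We have $(1-q^m)v(q^m)=(1-q)\sum_iv_{\lfloor i/m\rfloor}q^i$ and $v_0=0$. Hence $\cL((1-q)v)=(1-q)v+(1-q)u$. Let $A=\{n:a_n=1\}$. Applying $\cL$ to \eqref{eqscheme} gives
\[
\log F_A=\log F_w+R+(1-q)(1-E_T)\xi+\Big((1-q)u-\sum_iu_iG_i\Big)\;.
\]
The third term is $\equiv0$ since $\xi$ is bounded. The last is $\equiv0$ by Lemma \ref{lemspread}, since $|v_j|\le B$ and $|u_i|\le B\log i$.

Comparing coefficients, \eqref{eqscheme} says that $\xi_n=\xi_{n-1}+a_n-y_n$ for all $n\ge1$, where
\begin{equation}\label{eqy}
y_n=w_n+\sum_{m\mid n}\frac{\mu(m)}m\,d_{n/m}-[q^n]\,(1-q)E_T(q)\xi(q)\;.
\end{equation}
The number $y_n$ depends only on $\xi_1,\dots,\xi_{n-1}$. For the last term this holds since $E_T(0)=0$. For the middle term, $d_j$ involves only those $u_i$ with $i\le4j/3$, and thus only those $\xi_l$ with $l\le2j/3$. We may therefore proceed recursively. Call $n$ {\em forced} if it is congruent to $0$ or $1$ modulo $K$. Put $a_n=1$ if $n$ is forced or $\xi_{n-1}<0$, and $a_n=0$ otherwise. Then put $\xi_n=\xi_{n-1}+a_n-y_n$.

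It remains to prove by induction that $y_n\in[\eta/2,1-\eta/2]$ and $\xi_n\in[-1,3]$. Assume this for all indices below $n$. For $j\le n$, \eqref{eqG} gives
\[
|d_j|\le\varepsilon j^{-1/2}+\varepsilon B\sum_{i\le4j/3}\frac{i^{-1/10}\log i}{(1+|i-j|)^{3/2}}\ll\varepsilon Bj^{-1/20}\;.
\]
The middle term of \eqref{eqy} is therefore $O(\varepsilon Bn^{-1/20}\sum_{m\le n}m^{-19/20})=O(\varepsilon B)$, with an absolute implied constant. By the choice of $\varepsilon$ it is at most $\eta/4$ in absolute value. By the choice of $T$, so is the last term. Hence $y_n\in[\eta/2,1-\eta/2]$.

If $a_n=1$ then $\xi_n\ge\xi_{n-1}\ge-1$, and if $a_n=0$ then $\xi_n\ge-y_n\ge-1$. For the upper bound, an unforced step $j\le n$ satisfies $\xi_j\le\max(1,\xi_{j-1}-\eta/2)$. A run of $K-2\ge4/\eta$ unforced steps which starts from a value at most $3$ therefore ends at a value at most $1$. Apart from the first step, which starts from $0$, the forced steps come in pairs preceded by such a run. Each of them increases $\xi$ by at most $1$. Hence $\xi_n\le3$.
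\end{proof}

The forced elements of $A$ control the generating function away from $q=1$.

\begin{claim}\label{claimminor}
Suppose $w$ is bounded and nonnegative, and $w_n\ge\eta>0$ whenever $n$ is congruent to $0$ or $1$ modulo $K$. Then there is $\varepsilon>0$ such that $F=F_w$ satisfies, for all small $t>0$,
\begin{equation}\label{eqminor}
|F(e^{-t-i\theta})|\le F(e^{-t})\,e^{-\varepsilon/t}\qquad\mbox{for }t\le|\theta|\le\pi\;.
\end{equation}
\end{claim}

\begin{proof}
The $n$th coefficient of $\log F_w$ is at least $w_n$. So it is enough to show that
\[
\sum_nw_ne^{-nt}(1-\cos n\theta)\gg1/t\;.
\]
If $|\theta|\ge\pi/K$, this follows by using $|1-e^{in\theta}|+|1-e^{i(n+1)\theta}|\ge|1-e^{i\theta}|\gg1$ for the multiples $n$ of $K$. If $t\le|\theta|\le\pi/K$, then
\[
\sum_{j\ge1}e^{-jKt}(1-\cos jK\theta)\ge\frac1{1-e^{-Kt}}-\frac1{|1-e^{-Kt-iKt}|}\sim\frac{1-2^{-1/2}}{Kt}\;.\qedhere
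\]
\end{proof}

Given a Hardy--Ramanujan term \eqref{eqM}, put $\lambda=c^2/4$, $\alpha=6\lambda/\pi^2$ and
\[
\Theta(z)=\frac\lambda z-(\nu+1)\log z+\kappa z+\log(C\lambda^{\nu/2})\;.
\]

\begin{lemma}\label{lembessel}
There is a real power series $R=\sum r_jq^j$ with $r_j=O(1/j)$ such that $\alpha\log F_\N+R\equiv\Theta$. Furthermore, suppose $U$ is a real power series converging in the unit disc, $U\equiv\Theta$, and $F=e^U$ satisfies \eqref{eqminor}. Then $[q^n]F=M(n)+O(M(n)^{1-\delta})$ for some $\delta>0$.
\end{lemma}

\begin{proof}
The functions $z=-\log q$ and $\log(z/(1-q))$ are holomorphic in $|q-1|<1$. So \eqref{eqeta} gives
\[
\Theta-\alpha\log F_\N\equiv-(\nu+1+\alpha/2)\log(1-q)+b(q)\;,
\]
where $b$ is holomorphic in this disc and real on the real axis. Following Hermite's interpolation formula, define
\[
\tilde b(q)=\frac1{2\pi i}\oint_{|x-1|=1/2}b(x)\left(1-\frac{\phi(1-q)}{\phi(1-x)}\right)\frac{dx}{x-q}\;.
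\]
The singularity at $x=q$ is removable, so $\tilde b$ is holomorphic on $\mathbb{C}\setminus\{1,2\}$. It is real on the real axis. For $|q-1|<1/2$, Cauchy's formula shows that $\tilde b-b$ is the product of $\phi(1-q)$ and a holomorphic function. Hence $\tilde b\equiv b$, and $\tilde b$ is $C^2$ on the closed unit disc, so its Taylor coefficients are $O(j^{-2})$. We take $R=\tilde b-(\nu+1+\alpha/2)\log(1-q)$.

For the second assertion let $t=\sqrt{\lambda/(n+\kappa)}$. Cauchy's formula and Schl\"afli's integral for $I_\nu$ give
\[
[q^n]F=\frac1{2\pi i}\int_{t-i\pi}^{t+i\pi}F(e^{-z})e^{nz}\,dz\;,\qquad M(n)=\frac1{2\pi i}\int_{\mathcal{C}}e^{\Theta(z)+nz}\,dz\;,
\]
where $\mathcal{C}$ is the polygonal path through $-\infty-it$, $t-it$, $t+it$ and $-\infty+it$. On the common segment both integrands are $O(n^{O(1)}e^{c\sqrt n})$, and their ratio is $1+O(e^{-\varepsilon/t})$ for some $\varepsilon>0$. By \eqref{eqminor}, and after decreasing $\varepsilon$ if necessary, the rest of the first integral is $O(n^{O(1)}e^{c\sqrt n-\varepsilon/t})$. On the two rays of $\mathcal{C}$ we have $\Re(1/z)\le1/(2t)$, so they contribute $O(n^{O(1)}e^{3c\sqrt n/4})$. Since $\log M(n)\sim c\sqrt n$, the assertion follows.
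\end{proof}

\begin{proof}[Proof of Theorem \ref{theopower} equation \eqref{eqpower}]
As $c<\pi\sqrt{2/3}$, we have $0<\alpha<1$. Apply Lemma \ref{lemeuler} with $w_n=\alpha$ and with the series $R$ of Lemma \ref{lembessel}. The resulting set satisfies $\log F_A\equiv\Theta$, and $F_A$ satisfies \eqref{eqminor} by Claim \ref{claimminor}. Lemma \ref{lembessel} now gives \eqref{eqpower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theopower} equation \eqref{eqweights}]
Apply Lemma \ref{lemeuler} with $R=0$. Then $\log F_A\equiv\log F_w$, and both $F_A$ and $F_w$ satisfy \eqref{eqminor}. By Cauchy's formula there is $\varepsilon>0$ such that, for all $n$ and all small $t$,
\begin{equation}\label{eqdifference}
p_A(n)-p_w(n)\ll F_A(e^{-t})\,e^{nt-\varepsilon/t}\;.
\end{equation}
Since $A$ contains the multiples of $K$, the variable $X_t$ of \eqref{eqX} has mean $\sum_{a\in A}a/(e^{at}-1)\asymp t^{-2}$. Its variance is $O(t^{-3})$. Choose $t\asymp n^{-1/2}$ so that the mean is $n-n^{7/8}$. By Chebyshev's inequality and the monotonicity of $p_A$,
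\[
\frac12\le\Pr(n-2n^{7/8}\le X_t\le n)\le\frac{n\,p_A(n)\,e^{-nt+2n^{7/8}t}}{F_A(e^{-t})}
\]
for large $n$. Hence $F_A(e^{-t})e^{nt}\le p_A(n)e^{O(n^{3/8})}$, and \eqref{eqdifference} gives \eqref{eqweights}.
\end{proof}

\section{Proof of Theorem \ref{theoconverse}}\label{secthree}

In this section $A$ satisfies \eqref{eqpower}. We keep the notation $\lambda$, $\alpha$ and $\Theta$, and put $Q(t)=\Phi_A(t)-\Theta(t)$ for $t>0$. We first locate the poles of $\zeta_A$, and then show that having finitely many of them forces periodicity.

\begin{lemma}\label{lempoles}
We have $Q(t)=O(e^{-\varepsilon/t})$ as $t\to0$, for some $\varepsilon>0$. The function $\zeta_A$ is meromorphic on $\mathbb{C}$, has poles only at $1$ and at points $\varrho-1$, and vanishes at $-2,-4,\dots$. Furthermore, $Z(s)=\Gamma(s)\zeta(s+1)\zeta_A(s)$ is bounded for $|\Im s|\ge1$ in every vertical strip, and
\begin{equation}\label{eqZ}
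Z(s)=\int_0^\infty Q(t)t^{s-1}\,dt\qquad(\Re s<-1)\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=F_\N^\alpha e^R$, with $R$ as in Lemma \ref{lembessel}. Since $R\ll\log(1/t)$ on $|q|=e^{-t}$, Claim \ref{claimminor} shows that $F$ satisfies \eqref{eqminor}. By Lemma \ref{lembessel} and \eqref{eqpower}, the coefficients of $F_A-F$ are $O(e^{c'\sqrt n})$ for some $c'<c$. Hence $F_A(e^{-t})-F(e^{-t})=O(e^{\lambda'/t})$ for some $\lambda'<\lambda$. As $\log F\equiv\Theta$, the bound on $Q$ follows.

For $\Re s>1$, termwise integration gives
\[
Z(s)=\int_0^\infty\Phi_A(t)t^{s-1}\,dt=\int_0^1Q(t)t^{s-1}\,dt+\int_1^\infty\Phi_A(t)t^{s-1}\,dt+\int_0^1\Theta(t)t^{s-1}\,dt\;.
\]
The first two integrals on the right are entire and bounded in vertical strips. The third is a rational function which vanishes at infinity. Its only poles are at most simple ones at $\pm1$ and an at most double one at $0$. For $\Re s<-1$ it equals $-\int_1^\infty\Theta(t)t^{s-1}\,dt$. This proves the assertions about $Z$. Finally, $\Gamma(s)\zeta(s+1)$ has a double pole at $0$ and simple poles at $-1$ and at $-2,-4,\dots$, and its only zeros are the points $\varrho-1$. Dividing $Z$ by this function proves the assertions about $\zeta_A$.
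\end{proof}

\begin{lemma}\label{lemarc}
If $\zeta_A$ has finitely many poles, then $\sum_{a\in A}q^a$ continues analytically across an arc of the unit circle.
\end{lemma}

\begin{proof}
For $y>0$ define the continuous functions
\[
\Xi(y)=\sum_{a\in A}\log\Big(1+\frac{y^2}{a^2}\Big)\;,\qquad\Xi_1(y)=-\sum_{m\ge1}\mu(m)\,Q\Big(\frac{2\pi}{my}\Big)\;.
\]
We have $\Xi(y)\ll\min(y,y^2)$. By Lemma \ref{lempoles} there is $\beta>0$ with $\Xi_1(y)\ll e^{-\beta y}$ for $y\ge1$. The functional equation of $\zeta$ gives
\[
Y(s):=\frac{\pi\,\zeta_A(s)}{s\sin(\pi s/2)}=-\frac{(2\pi)^{-s}Z(s)}{\zeta(-s)}\;.
\]
By the first expression, $Y(s)=\int_0^\infty\Xi(y)y^{-s-1}\,dy$ on the line $\Re s=3/2$. By the second and \eqref{eqZ}, $Y(s)=\int_0^\infty\Xi_1(y)y^{-s-1}\,dy$ on the line $\Re s=-3/2$. Both integrals converge absolutely.

By assumption, $Y$ has finitely many poles between these lines. There are arbitrarily large heights $T$ such that $1/\zeta(-s)\ll T^{O(1)}$ for $|\Im s|=T$ throughout the strip; this follows from \cite[Theorem 9.7]{Tit} and the functional equation. So for $\eta>0$ we may move the integral of $Y(s)y^se^{\eta s^2}$ from one line to the other. Letting $\eta\to0$ and using Mellin inversion with Gaussian summation, we obtain
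\[
\Xi(y)=\Xi_1(y)+P(y)\;,
\]
where the sum of residues $P$ is a finite linear combination of functions $y^s\log^jy$ with $\Re s\le1$.

For $t>0$ let $J(t)=\int_0^\infty\Xi(y)\sin(yt)y^{-3}\,dy$. We have
\[
\log\Big(1+\frac{y^2}{a^2}\Big)=\int_a^\infty\frac{2y^2\,du}{u(u^2+y^2)}\qquad\mbox{and}\qquad\int_0^\infty\frac{\sin(yt)\,dy}{y(u^2+y^2)}=\frac{\pi(1-e^{-ut})}{2u^2}\;.
\]
Therefore $J(t)=\pi\sum_{a\in A}\int_a^\infty(1-e^{-ut})u^{-3}\,du$, and
\begin{equation}\label{eqJ}
tJ'''(t)=\pi\sum_{a\in A}e^{-at}\;.
\end{equation}
On the other hand, split the integral defining $J$ at $y=1$. The part over $[0,1]$ is entire in $t$. The contribution of $\Xi_1$ over $[1,\infty)$ is holomorphic in $|t|<\beta$. Each term of $P$ contributes a multiple of
\[
\int_1^\infty y^{s-3}(\log y)^j\sin(yt)\,dy=t^{2-s}\int_t^\infty v^{s-3}(\log v-\log t)^j\sin v\,dv\;.
\]
This continues to $|\arg t|<\pi$, as one sees by splitting the last integral at $v=1$. So both sides of \eqref{eqJ} continue to the slit disc $\{0<|t|<\beta,\ |\arg t|<\pi\}$, which contains a segment of the imaginary axis.
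\end{proof}

\begin{proof}[Proof of Theorem \ref{theoconverse}]
The first assertion is contained in Lemma \ref{lempoles}. If $A$ is modular with modulus $m$, then $m^s\zeta_A(s)$ is a finite sum of Hurwitz zeta functions, so its only pole is $1$.

Suppose conversely that $\zeta_A$ has finitely many poles, and let $U(q)=\sum_{a\in A}q^a$. Szeg\H{o}'s theorem \cite{Sze} states that if the coefficients of a power series take finitely many values, and the series continues across an arc of the unit circle, then the coefficients are eventually periodic. By Lemma \ref{lemarc} we can therefore write
\[
U(q)=\sum_{n\ge1}b_nq^n+V(q)\;,
\]
where $(b_n)_{n\in\mathbb{Z}}$ is a periodic sequence of zeros and ones, and $V$ is a polynomial with $V(0)=0$.

The Mellin transform of $U(e^{-t})$ is $\Gamma(s)\zeta_A(s)$. Hence, for $j\ge0$, the coefficient of $t^j$ in the Laurent expansion of $U(e^{-t})$ at $0$ is $(-1)^j\zeta_A(-j)/j!$. By Lemma \ref{lempoles} this vanishes for even $j\ge2$. The pole at $t=0$ is simple, so the rational function $U(q)+U(1/q)$ is constant. Its Laurent expansion at $q=0$ is
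\[
V(1/q)-b_0+V(q)+\sum_{n\ge1}(b_n-b_{-n})q^n\;.
\]
The negative powers give $V=0$, and the positive powers then give $b_n=b_{-n}$ for all $n$. Thus $A$ is modular.
\end{proof}

\end{document}
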